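\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\inte}{\int_{\mathbb{R}^2}}

\begin{document}

\title{Uniform energy estimates and the threshold of symmetry breaking for attractive Bose-Einstein condensates in a ring-shaped trap}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the normalized minimizers of the planar attractive Gross-Pitaevskii functional with potential $(|x|-A)^2$ and interaction strength $a\in[0,a^*)$. On an interval below $a^*$ which does not depend on $A$, we prove uniqueness up to rotation, determine exactly when the minimizer is radial, and describe its energy and profile with errors uniform in $A$. For small $A$ we prove uniqueness up to rotation for every $a\in[0,a^*)$, and show that symmetry breaks at a single value $a_c=a^*(1-\kappa A^4+O(A^8))$ with $\kappa$ explicit. A comparison argument shows that there is also a single threshold for every $A\ge10$. For the remaining radii we prove that there are finitely many transitions.
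\end{abstract}

\section{Introduction}

A trapped Bose-Einstein condensate with attractive interactions collapses when it contains too many particles. In a ring-shaped trap it loses its rotational symmetry first, because the atoms gather on one side of the ring. In two dimensions both effects are described by the Gross-Pitaevskii (GP) functional
\[
E_a(u)=\inte\big(|\nabla u|^2+Vu^2\big)dx-\frac a2\inte u^4dx,\qquad V(x)=(|x|-A)^2,
\]
on $\h=\{u\in H^1(\R^2):|x|u\in L^2(\R^2)\}$, and by the problem
\begin{equation}\label{min}
e(a)=\inf\{E_a(u):u\in\h,\ \|u\|_2=1\}.
\end{equation}
By a minimizer we always mean a non-negative one. Let $Q$ be the positive radial solution of $-\Delta Q+Q=Q^3$ in $H^1(\R^2)$, which is unique \cite{K}. Minimizers exist exactly when $0\le a<a^*:=\|Q\|_2^2$, see \cite{GS}.

For fixed $A>0$, Guo, Zeng and Zhou \cite{GZZ} proved that $e(a)$ has order $(a^*-a)^{1/2}$ as $a\nearrow a^*$, and that the minimizers concentrate with profile $Q$ at a point of the circle $|x|=A$. They also proved uniqueness for small $a$. Thus the numbers
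\begin{align*}
a_{**}&=\sup\{b:\text{the minimizer is unique and radial for all }a\in[0,b)\},\\
a_*&=\inf\{b:\text{no minimizer is radial for any }a\in(b,a^*)\}
\end{align*}
satisfy $0<a_{**}\le a_*<a^*$. Later work refined the two ends of this picture. An explicit interval of uniqueness near $0$ is given in \cite{GWZZ}. Uniqueness near $a^*$ was proved for homogeneous wells in \cite{GLW}, and up to rotation for a fixed ring in \cite{PYZ}, see also \cite{ZZ}. Yu, Tang and Zhang \cite{YTZ} obtained quadratic growth of the energy near these minimizers. Limit problems on the circle were derived for related thin traps in \cite{HJ,CGL}.

These works leave open what happens between $a_{**}$ and $a_*$. The natural conjecture is the following.
\begin{quote}
(C) For each $A>0$ one has $a_{**}=a_*$, and the minimizer is unique up to rotation for every $a\in[0,a^*)$.
\end{quote}
To our knowledge neither assertion was known for any $A>0$. We prove (C) for all small $A$, and its first assertion for all $A\ge10$.

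The first step is a version of the main theorems of \cite{GZZ} which is uniform in $A$, and which therefore sees the transition itself. Put
\[
\delta=1-\frac a{a^*},\qquad B=A\delta^{-1/4},\qquad m_i=\frac1{a^*}\inte|x|^iQ^2dx,
\]
\begin{equation}\label{kappa}
\kappa=\frac{m_{-1}^3(m_{-1}m_2-2m_1)}{16},
\end{equation}
and, for $\ell>0$ and $y\in\R^2$,
\[
Q_{\ell,y}(x)=\frac1{\ell\sqrt{a^*}}Q\Big(\frac{x-y}\ell\Big),\qquad
G_B(\ell,y)=\frac1{\ell^2}+\inte(|x|-B)^2Q_{\ell,y}^2dx .
\]
We shall see that $\kappa>0$, that $G_B$ has a unique minimum point $(\ell_B,y_B)$ up to rotation, and that $y_B=0$ if and only if $\kappa B^4\le1$.

\begin{thm}\label{T1}
There exist $\delta_0>0$, $C>0$ and a smooth strictly increasing function $A_c(\delta)=(\delta/\kappa)^{1/4}(1+O(\delta))$ on $(0,\delta_0]$ such that the following holds for all $A>0$ and all $0<\delta\le\delta_0$.
\begin{description}
\item[(i)] The minimizer $u_a$ of (\ref{min}) is unique up to rotation. It is radial if and only if $A\le A_c(\delta)$.
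\item[(ii)] After a rotation of $u_a$,
\[
\big|e(a)-\sqrt\delta\,\min G_B\big|\le C\delta^{3/2},\qquad
\big\|\delta^{1/4}u_a(\delta^{1/4}\,\cdot)-Q_{\ell_B,y_B}\big\|_{H^1}\le C\sqrt\delta .
\]
\end{description}
\end{thm}

As $B\to\infty$ one has $\ell_B\to(2/m_2)^{1/4}$ and $|y_B|-B\to0$. So the limit profile of \cite{GZZ} persists whenever $\delta\to0$ and $\delta/A^4\to0$. For fixed $A$ we also obtain
\begin{equation}\label{two}
e(a)=\sqrt{2m_2\delta}-\Big(\frac{m_2}8+\frac{m_4}{16m_2}\Big)\frac{\delta}{A^2}+O(\delta^{3/2}).
\end{equation}

The next two theorems concern the whole interval $[0,a^*)$.

\begin{thm}\label{T2}
There exists $A_0>0$ such that, for $0<A\le A_0$ and every $a\in[0,a^*)$, the minimizer of (\ref{min}) is unique up to rotation. It is radial if and only if $a\le a_c(A)$, where
\[
a_c(A)=a^*\big(1-\kappa A^4+O(A^8)\big)\quad\text{as }A\to0 .
\]
\end{thm}

\begin{thm}\label{T3}
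For every $A\ge10$ there exists $a_c(A)\in(0,25/A]$ such that the minimizer of (\ref{min}) is unique and radial for $0\le a<a_c(A)$, and no minimizer is radial for $a_c(A)<a<a^*$.
\end{thm}

\begin{cor}\label{C4}
If $0<A\le A_0$ or $A\ge10$, then $a_{**}=a_*$. For every $A>0$, the set of $a$ admitting a radial minimizer and the set of $a$ admitting a non-radial minimizer are finite unions of points and intervals.
\end{cor}

These results fall short of (C) in two respects. We do not prove $a_{**}=a_*$ for $A_0<A<10$, and $A_0$ is not explicit. For $A>A_0$ we prove uniqueness of the non-radial minimizers only when $\delta\le\delta_0$.

The main difficulty in Theorems \ref{T1} and \ref{T2} is that, near the transition, the width of the condensate is comparable to $A$. Width and position are then coupled, and the minimizer could jump. We exclude this by an inequality for $Q$ (Lemma \ref{key}), which rests on the concavity of $-rQ/Q'$ in $r^2$. Other convexity properties of ground states in this variable are used in \cite{Bai,Cl}. The Lyapunov-Schmidt reduction that we use is standard, and for a fixed ring it appears in \cite{YTZ}. For Theorem \ref{T3} we transport competitors from one value of $a$ to another by a radial change of variables. This idea comes from the work of Dolbeault, Esteban, Loss and Tarantello \cite{DELT} on Caffarelli-Kohn-Nirenberg inequalities. We combine it with the relation between energy and action ground states of \cite{DST}.

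We shall use the following known facts. The function $Q$ is decreasing in $r=|x|$ and decays exponentially with its derivatives. Moreover $\|\nabla Q\|_2^2=\|Q\|_2^2=\frac12\|Q\|_4^4$ and $a^*\ge2\pi$. By \cite{W},
\begin{equation}\label{GN}
D(v):=\|\nabla v\|_2^2-\frac{a^*}2\|v\|_4^4\ge0\quad\text{if }\|v\|_2=1,
\end{equation}
with equality at each $Q_{\ell,y}$. If $v_n\ge0$, $\|v_n\|_2=1$, $D(v_n)\to0$ and $0<c\le\|\nabla v_n\|_2\le C$, then $\|v_n-Q_{\ell_n,y_n}\|_{H^1}\to0$ for some $\ell_n,y_n$, by \cite{L,K}. Finally, by \cite{W2,K} (see also \cite[Section 3]{YTZ}),
\begin{equation}\label{coer}
\inte\big(|\nabla\phi|^2+(1-3Q^2)\phi^2\big)dx\ge c\|\phi\|_{H^1}^2
\quad\text{if }\phi\perp Q,\ x\cdot\nabla Q,\ \partial_1Q,\ \partial_2Q .
\end{equation}
Orthogonality always refers to $L^2(\R^2)$.

Section 2 reduces (\ref{min}) to a problem in $(\ell,y)$, uniformly in $A$. Section 3 solves that problem and proves Theorem \ref{T1}. The results on the threshold are proved in Section 4, and the inequality for $Q$ in the Appendix.

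\section{Energy estimates uniform in the radius}

In this section all constants are independent of $B\ge0$ and of small $\delta$. Set $v(x)=\delta^{1/4}u(\delta^{1/4}x)$ and $\tau=\delta/(1-\delta)$. Then
\begin{equation}\label{resc}
\delta^{-1/2}E_a(u)=\tau^{-1}D(v)+H_B(v),\quad H_B(v):=\inte\big(|\nabla v|^2+(|x|-B)^2v^2\big)dx,
\end{equation}
and $H_B(Q_{\ell,y})=G_B(\ell,y)$. For a large constant $C_0$ let
\[
K_B=\{(\ell,y):C_0^{-1}\le\ell\le C_0,\ \big||y|-B\big|\le C_0\}.
\]

\begin{lem}\label{comp}
For small $\delta$, each minimizer $v$ of (\ref{resc}) has a unique $L^2$-nearest point $Q_{\ell,y}$. It satisfies $(\ell,y)\in K_B$, and $\|v-Q_{\ell,y}\|_{H^1}\to0$ as $\delta\to0$, uniformly in $B$. The minimum points of $G_B$ lie in the interior of $K_B$.
\end{lem}

\noindent{\bf Proof.} Testing with $Q_{1,y}$, $|y|=B$, gives $H_B(v)\le1+m_2$ and $D(v)\le C\tau$. Let $R^2=2(1+m_2)$. The set $\Omega=\{||x|-B|\le R\}$ carries at least half of the mass of $v$, and it meets any disc of radius $L$ in area at most $4\pi RL$. Using $\|v(\cdot+z)-v\|_2\le|z|\|\nabla v\|_2$ and averaging over $|z|<L$, we get
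\[
\frac12\le\int_\Omega v^2dx\le\frac{8R}L+2L^2\|\nabla v\|_2^2 .
\]
Taking $L=32R$ yields $\|\nabla v\|_2\ge c$. By the compactness statement after (\ref{GN}), $v$ is $o(1)$-close in $H^1$ to some $Q_{\ell,y}$ with $c\le\ell\le C$. The bound on $H_B(v)$ then forces $||y|-B|\le C$.

The $Q_{\ell,y}$ form an embedded submanifold of $L^2$, on which translations and dilations act transitively by isometries. It therefore has a uniform tubular neighbourhood, and we may replace $Q_{\ell,y}$ by the unique nearest point. The same bounds apply to $v=Q_{\ell,y}$ when $(\ell,y)$ minimizes $G_B$. \qed

\begin{lem}\label{red}
For small $\delta$ and $(\ell,y)\in K_B$ there are normalized functions $v_{\ell,y}$, equivariant under rotations, with $\|v_{\ell,y}-Q_{\ell,y}\|_{H^1}\le C\delta$ and the following properties.
\begin{description}
\item[(i)] The function $G_{B,\delta}(\ell,y):=\tau^{-1}D(v_{\ell,y})+H_B(v_{\ell,y})$ is smooth. The difference $G_{B,\delta}-G_B$ and each of its derivatives in $(\ell,y,B,\log\delta)$ are $O(\delta)$.
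\item[(ii)] Every minimizer of (\ref{resc}) equals $v_{\ell,y}$ for a minimum point $(\ell,y)$ of $G_{B,\delta}$ on $K_B$. It is radial if and only if $y=0$.
\end{description}
\end{lem}

\noindent{\bf Proof.} Write $p=(\ell,y,B,\log\delta)$ and $\|\phi\|_*^2=\|\phi\|_{H^1}^2+\tau H_B(\phi)$. These norms are uniformly equivalent when $p$ varies by a bounded amount. Define
\[
J(p,\phi)=(D+\tau H_B)\Big(\frac{Q_{\ell,y}+\phi}{\|Q_{\ell,y}+\phi\|_2}\Big).
\]
Since $||x|-B|\le|x-y|+C_0$, the form $H_B$ is uniformly bounded at $Q_{\ell,y}$ and at each of its derivatives in $(\ell,y)$. Hence each derivative of $J$ is uniformly bounded on a fixed small ball of $\|\cdot\|_*$. Because $Q_{\ell,y}$ minimizes $D$ on the unit sphere, $\partial_\phi J(p,0)$ and all its $p$-derivatives are $O(\tau)$.

Let $\zeta_0,\dots,\zeta_3$ be the mutually orthogonal functions $Q_{\ell,y}$, $\partial_\ell Q_{\ell,y}$, $\partial_{y_1}Q_{\ell,y}$, $\partial_{y_2}Q_{\ell,y}$. If $\phi$ is orthogonal to them, (\ref{coer}) gives
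\begin{align*}
\tfrac12\partial_\phi^2J(p,0)[\phi,\phi]&=\inte\big(|\nabla\phi|^2+(\ell^{-2}-3a^*Q_{\ell,y}^2)\phi^2\big)dx\\
&\quad+\tau H_B(\phi)-\tau G_B(\ell,y)\|\phi\|_2^2\ \ge\ c\|\phi\|_*^2 .
\end{align*}
So $J(p,\cdot)$ is uniformly convex on a fixed ball of this subspace. Its minimum point $\phi(p)$ there solves
\[
\partial_\phi J=\sum_i c_i\zeta_i,\qquad\langle\phi,\zeta_i\rangle=0\quad(0\le i\le3).
\]
The linearization of this system in $(\phi,c)$ is uniformly invertible. By the implicit function theorem, $\phi(p)$ and all its derivatives are $O(\tau)$. Thus $J(p,\phi(p))=\tau G_B+O(\tau^2)$, with derivatives. Normalizing $Q_{\ell,y}+\phi(p)$ defines $v_{\ell,y}$ and proves (i). Equivariance follows from the uniqueness of $\phi(p)$.

Let $v$ be a minimizer and $Q_{\ell,y}$ its nearest point. Then $\phi=v/\langle v,Q_{\ell,y}\rangle-Q_{\ell,y}$ is orthogonal to the $\zeta_i$. Also $\|\phi\|_*=o(1)$, by Lemma \ref{comp} and $H_B(v)\le C$. Hence $\phi=\phi(p)$, and $(\ell,y)$ minimizes $G_{B,\delta}$. If $y=0$, then $v$ is radial by equivariance. If $v$ is radial, then $y=0$ because the nearest point is unique. \qed

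\section{Mass concentration and uniqueness: Proof of Theorem \ref{T1}}

With $e_1=(1,0)$, introduce the smooth even functions
\[
g(s)=\frac1{a^*}\inte|x+se_1|Q^2dx,\qquad f=\frac{g'(s)}s,\qquad h=g-sg'(s).
\]
Then $f(0)=m_{-1}/2$ and $h(0)=m_1$. Both $f$ and $h$ tend to $0$ as $s\to\infty$. We regard them also as smooth functions of $\sigma=s^2$, and a dot denotes $d/d\sigma$. The following lemma is proved in the Appendix.

\begin{lem}\label{key}
For all $\sigma\ge0$ we have $f>0$ and $\dot f<0$. The ratios $j=h/f$ and $k=\dot h/\dot f$ satisfy $3j+k<4m_2$.
\end{lem}

In the variables $\ell>0$ and $w=|y|^2\ge0$,
\begin{equation}\label{G}
G_B=\ell^{-2}+m_2\ell^2+w+B^2-2B\ell\,g(\sqrt w/\ell).
\end{equation}

\begin{lem}\label{lim}
We have $\kappa>0$. Set $B_0=\kappa^{-1/4}$. For each $B\ge0$, (\ref{G}) has a unique minimum point $(\ell_B,w_B)$, and $w_B=0$ if and only if $B\le B_0$. Moreover:
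\begin{description}
\item[(i)] For $B\ge B_0$ the Hessian of $G_B$ in $(\ell,w)$ is positive definite at this point.
\item[(ii)] $\partial_\ell^2G_B(\ell,0)>0$. If $\bar\ell(B)$ minimizes $G_B(\cdot,0)$, then $\Xi(B):=\partial_wG_B(\bar\ell(B),0)$ satisfies $\Xi'<0$ and $\Xi(B_0)=0$.
\end{description}
\end{lem}

\noindent{\bf Proof.} The minimum is attained, since $G_B\ge\ell^{-2}+(\sqrt{m_2\ell^2+w}-B)^2$. With $\sigma=w/\ell^2$,
\[
\partial_wG_B=1-Bf/\ell,\qquad\partial_\ell G_B=2(m_2\ell-\ell^{-3}-Bh).
\]
Both derivatives vanish if and only if
\begin{equation}\label{crit}
\ell=Bf(\sigma),\qquad B^{-4}=\Theta(\sigma):=f^3(m_2f-h).
\end{equation}
By Lemma \ref{key}, $\dot\Theta=f^3\dot f(4m_2-3j-k)<0$. Since $\Theta(0)=\kappa$ and $\Theta(\infty)=0$, we get $\kappa>0$. So (\ref{crit}) has no solution for $B<B_0$ and exactly one for $B\ge B_0$, with $\sigma=0$ only for $B=B_0$.

On $w=0$ we have $\partial_\ell^2G_B=2m_2+6\ell^{-4}$, and $m_2\bar\ell-\bar\ell^{-3}=Bm_1$. Thus $\bar\ell'>0$, and $\Xi=1-f(0)(m_2-\bar\ell^{-4})/m_1$ has negative derivative. It vanishes at $B_0$ by (\ref{crit}). This proves (ii). For $B\le B_0$ there is no critical point with $w>0$, while for $B>B_0$ the minimum cannot lie on $w=0$. Uniqueness follows.

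Finally,
\[
\partial_w^2G_B=-\frac{B\dot f}{\ell^3}>0,\quad
\partial_w\partial_\ell G_B=-\frac{2Bk\dot f}{\ell^2},\quad
\partial_\ell^2G_B=\frac6{\ell^4}+2m_2+\frac{4B\sigma k\dot f}\ell .
\]
From $h=g-\sigma f$ and $\dot g=f/2$ we obtain $f=-2(\sigma+k)\dot f$. At a solution of (\ref{crit}) we have $\ell^{-4}=m_2-j$, and hence
\[
\partial_\ell^2G_B-\frac{(\partial_w\partial_\ell G_B)^2}{\partial_w^2G_B}
=\frac6{\ell^4}+2m_2-\frac{2Bkf}\ell=2(4m_2-3j-k)>0 .
\]
This proves (i). \qed

\medskip
\noindent{\bf Proof of Theorem \ref{T1}.} The energy estimate follows from Lemma \ref{red}. It remains to locate the minimum points of $G_{B,\delta}$.

\emph{Large $B$.} Taylor expansion, with $\Delta|x|=|x|^{-1}$ and $\Delta^2|x|=|x|^{-3}$, gives
\[
g(s)=s+\frac{m_2}{4s}+\frac{m_4}{64s^3}+O(s^{-5}).
\]
This may be differentiated, as $Q^2$ is a Schwartz function. With $\eta=|y|-B$ we get, on $K_B$,
\begin{equation}\label{large}
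G_B=\frac1{\ell^2}+\frac{m_2\ell^2}2+\eta^2+\frac{m_2\ell^2\eta}{2B}-\frac{m_4\ell^4}{32B^2}+O\Big(\frac{\eta^2}{B^2}+\frac1{B^4}\Big),
\end{equation}
and $G_B$ converges in $C^2$ to the sum of the first three terms. So for $B\ge B_1$, with $B_1>B_0$ large, and for small $\delta$, both $G_B$ and $G_{B,\delta}$ are uniformly convex in $(\ell,\eta)$. Their minimum points are unique and differ by $O(\delta)$. Minimizing (\ref{large}) gives $\ell_B^4=2/m_2+O(B^{-2})$, $\eta=O(B^{-1})$ and (\ref{two}).

\emph{Bounded $B$.} A smooth radial function of $y$ is a smooth function of $w$, and its $C^n$ norm in $w$ is controlled by its $C^{2n}$ norm in $y$. So Lemma \ref{red}(i) holds also in the variables $(\ell,w,B,\log\delta)$.

Fix $\bar B\in[0,B_1]$ and a small rectangular neighbourhood $O$ of $(\ell_{\bar B},w_{\bar B})$ in $\{w\ge0\}$. For $B$ near $\bar B$ and small $\delta$, all minimum points of $G_B$ and $G_{B,\delta}$ lie in $O$. We apply Lemma \ref{lim}. If $\bar B<B_0$, both functions satisfy $\partial_wG>0$ and $\partial_\ell^2G\ge c$ in $O$, so their minima lie on $w=0$. If $\bar B\ge B_0$, both are uniformly convex in $O$, and $O\subset\{w>0\}$ when $\bar B>B_0$. In every case the two minimum points are unique and differ by $O(\delta)$ in $(\ell,w)$, hence by $O(\sqrt\delta)$ in $(\ell,|y|)$. Finitely many such intervals of $B$ cover $[0,B_1]$. With Lemma \ref{red}, this proves uniqueness up to rotation and (ii).

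\emph{The threshold.} It remains to decide radiality for $B$ near $B_0$. Define $\Xi(B,\delta)$ as in Lemma \ref{lim}(ii), with $G_{B,\delta}$ in place of $G_B$. By convexity, the minimum lies on $w=0$ if and only if $\Xi(B,\delta)\ge0$. The difference $\Xi(B,\delta)-\Xi(B)$ is $O(\delta)$, together with its derivatives in $(B,\log\delta)$. Hence the condition reads $B\le B_c(\delta)$, where $B_c=B_0+O(\delta)$ and $\delta B_c'(\delta)=O(\delta)$. The function $A_c=\delta^{1/4}B_c$ then satisfies $\delta A_c'/A_c=\frac14+O(\delta)>0$. \qed

\section{Symmetry breaking: Proofs of Theorems \ref{T2} and \ref{T3}}

If $u$ is a minimizer for $a>0$, then $U=\sqrt a\,u$ is a positive solution of
\begin{equation}\label{EL}
-\Delta U+(V+\lambda)U=U^3,\qquad U\in\h,
\end{equation}
for some $\lambda\in\R$. Every positive solution has $-\lambda<\mu_1$, where $\mu_1$ is the first eigenvalue of $-\Delta+V$.

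For $A=0$ we use the following results of Bai \cite[Theorems 1.1, 1.2, Proposition 3.1 and (4.1)]{Bai}. The minimizer is unique for each $a\in(0,a^*)$, and it is radial with $U'<0$. The operator $L=-\Delta+|x|^2+\lambda-3U^2$ has no radial kernel. The mass has positive derivative in $\lambda$, that is, $\langle L^{-1}U,U\rangle<0$.

\medskip
\noindent{\bf Proof of Theorem \ref{T2}.} Let $A=0$. Since $L(-\partial_1U)=2x_1U$ and $U'<0$, the operator $L$ is positive definite on the first angular mode, and hence on all higher ones. Consequently the derivative in $(u,\lambda)$ of
\begin{equation}\label{map}
(u,\lambda)\mapsto\big(-\Delta u+(V+\lambda)u-au^3,\ \|u\|_2^2-1\big)\in\h^*\times\R
\end{equation}
is invertible at the minimizer. This holds also for $a=0$, because $\mu_1$ is simple.

Let $A_n\to0$ and $a_n\to a\le(1-\delta_0)a^*$. By (\ref{GN}) and the compactness of $\h\subset L^2\cap L^4$, the corresponding minimizers and multipliers converge in $\h\times\R$ to those for $A=0$. The implicit function theorem shows that they are unique for large $n$. So for small $A$ the minimizer is unique, hence radial, for all $a\le(1-\delta_0)a^*$.

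For larger $a$ we apply Theorem \ref{T1}(i). The equation $A_c(\delta)=A$ has exactly one solution $\delta_c=\kappa A^4+O(A^8)$ in $(0,\delta_0]$, and we take $a_c=a^*(1-\delta_c)$. \qed

\medskip
For Theorem \ref{T3} we assume $A\ge10$ and put $m=6/A^2\le0.06$. The trial function $e^{-(r-A)^2/2}$ gives $\mu_1\le1+e^{-A^2}<1.001$. We call a positive radial solution of (\ref{EL}) \emph{small} if $U^2\le m$.

\begin{lem}\label{small}
If $u$ is a radial minimizer for some $a>0$, then $a<25/A$ and $U=\sqrt a\,u$ is small.
\end{lem}

\noindent{\bf Proof.} Let $X=\|\nabla u\|_2^2$ and $Y=\int Vu^2$. By (\ref{GN}),
\begin{equation}\label{XY}
(1-a/a^*)X+Y\le e(a)\le\mu_1<1.001 .
\end{equation}
The second variation in the directions $x_iU\perp U$ gives $\int U^2\ge2\int x_i^2U^4$. So $\int r^2U^4\le a$, and by the Cauchy-Schwarz inequality
\begin{align*}
(4Ya)^2&\le\Big(\inte(5Y-V)_+U^2dx\Big)^2\le2\pi a\int_\R\frac{(5Y-t^2)_+^2}{A+t}dt\\
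&\le2\pi a\,\frac{16}{15}(5Y)^{5/2}\frac A{A^2-5Y}.
\end{align*}
Thus $a\le24.7\sqrt Y/A<25/A$. Then $1-a/a^*\ge0.6$, and (\ref{XY}) yields $\sqrt{XY}\le0.647$. Therefore
\begin{equation}\label{rU}
rU^2(r)\le2\int_r^\infty U|U'|s\,ds\le\frac{a\sqrt X}\pi\le\frac{5.1}A<1 .
\end{equation}
The function $p=-U'/U$ satisfies $p(0)=0$ and
\begin{equation}\label{ric}
(rp)'=r(p^2+U^2-V-\lambda).
\end{equation}
On $(0,1]$ the right side is less than $1+r(p^2-1)$. So $p<1$ there, and $U^2\le e^2U^2(1)<e^2$. Together with (\ref{rU}), this gives $U^2<V+\lambda$ for $r\le A-\frac32$. Hence $U$ increases on that interval, and $U^2\le5.1/(A(A-\frac32))\le m$ everywhere. \qed

\begin{lem}\label{drift}
Let $U$ be small and let $t=|r-A|$. On each side of $r=A$,
\[
\Pi:=-\frac d{dt}\log(\sqrt r\,U)\ge b(t):=\frac t2-\frac{(1-t)_+^2}2 .
\]
For $r\ge2A$, the function $p=-U'/U$ satisfies $|p-t|\le1$ and $|p'|\le3p$.
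\end{lem}

\noindent{\bf Proof.} We have $\Pi'=\Pi^2-t^2+U^2-\lambda+\frac1{4r^2}$, and $U^2-\lambda<1.061$. For $t\le1$,
\[
b'-b^2+t^2=\tfrac54-(t-\tfrac12)t(1-t)-\tfrac14t^2(1-t)^2>1.18 ,
\]
and for $t\ge1$ the left side is at least $\frac54$. So $\Pi'<b'$ wherever $\Pi=b$ and $r\ge2$. The same holds for $r<2$: there $U'\ge0$, so $\frac1{4r^2}\le\Pi^2$, and $t\ge8$.

If $\Pi<b$ at some point, it follows that $\Pi<b$ for all larger $t$. On the inner side this contradicts $\Pi\to+\infty$ as $r\to0$. On the outer side it contradicts the bound $U\le Ce^{-r^2/3}$, which follows from the comparison principle.

Now let $r\ge2A$, so that $t\ge10$ and $p\ge t/2$. Testing (\ref{EL}) with $U$ gives $\lambda\le m$. By (\ref{ric}), $|p'-p^2+t^2+p/r|\le1.1$. If $p\le t-1$ somewhere, then $p'\le-1$ from there on, which is impossible. If $d=p-t-1\ge0$ somewhere, then $d'\ge d^2+1$ from there on, and $p$ blows up. So $|p-t|\le1$, and $|p'|\le2t+3.1\le3p$. \qed

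\medskip
Let $S_\lambda(W)=\int(|\nabla W|^2+(V+\lambda)W^2-\frac12W^4)$. If $U>0$ solves (\ref{EL}), then $S_\lambda(cU)\le S_\lambda(U)$ for all $c>0$. Integration by parts gives, for $U\psi\in\h$,
\begin{equation}\label{rep}
\mathcal D_U(\psi):=S_\lambda(U\psi)-S_\lambda(U)=\inte U^2|\nabla\psi|^2dx-\frac12\inte U^4(\psi^2-1)^2dx .
\end{equation}

\begin{lem}\label{trans}
Two distinct small solutions, with multipliers $\lambda_1,\lambda_2$, can be labelled so that $U_1<U_2$ on $[0,2A]$. Then $\|U_1\|_2<\|U_2\|_2$. Moreover, there are $M>0$ and a bi-Lipschitz bijection $T$ of $[0,\infty)$ with the following property. If $U_1\psi\in\h$, $\psi^2\not\equiv1$ and $\tilde\psi(r,\theta)=\psi(T(r),\theta)$, then $U_2\tilde\psi\in\h$ and
\[
\mathcal D_{U_2}(\tilde\psi)<M\,\mathcal D_{U_1}(\psi).
\]
\end{lem}

\noindent{\bf Proof.} Put $z=\log(U_2/U_1)$, $\omega=rU_1U_2$ and $\xi=U_2^2-U_1^2-\lambda_2+\lambda_1$. Then $-(\omega z')'=\omega\xi$, and $\omega z'$ vanishes at $0$ and at $\infty$. In particular $\inf\xi\le0\le\sup\xi$. Set
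\[
\eta=\sup\xi-\inf\xi,\qquad Z=\max_{[0,2A]}|z| .
\]
On either side of $r=A$ we have $\partial_tz=\omega^{-1}\int\omega\xi$, where the integral is over larger values of $t$. By Lemma \ref{drift}, $\partial_tz$ lies between $R(t)\inf\xi$ and $R(t)\sup\xi$, where
\[
R(t)=\int_t^\infty e^{-2\int_t^sb}\,ds\le e^{(1-t)_+^3/3}\min\{\sqrt{\pi/2},\,1/t\}.
\]
We have $\int_0^AR\le\Lambda:=1.4+\log A$, and $\Lambda m\le0.223$. Hence
\begin{equation}\label{osc}
\operatorname*{osc}_{[0,2A]}z\le\Lambda\eta,\qquad|z'|\le\eta/t\quad\text{for }r\ge2A .
\end{equation}

Next, $|U_2^2-U_1^2|\le2|z|\max_iU_i^2$. This is at most $2mZ$ on $[0,2A]$. For $r\ge2A$ it is at most $10^{-10}m(Z+\eta)$, because $U_i^2\le me^{1/3-t^2/2}$ by Lemma \ref{drift}. Thus $\eta\le4.01mZ$. Since $U_1\ne U_2$, we get $Z>0$ and $\Lambda\eta<Z$. So $z$ has a strict sign on $[0,2A]$, and we take it positive. The same estimates now give
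\begin{equation}\label{eta}
\eta\le2.01mZ,\qquad(4\Lambda+\tfrac12)\eta<2Z .
\end{equation}
In particular $z\ge Z/2$ on $[0,2A]$, and $z\ge-Z\log(t/A)$ beyond. For $r\ge2A$, the weight $rU_1^2$ is at most $e^{2-t^2/2}$ times its minimum on $[A+1,A+2]$. Therefore $\int(U_2^2-U_1^2)\ge2\int U_1^2z>0$.

Define $T(r)=r$ for $r\le2A$, and $U_1(T(r))=e^{-z(2A)}U_2(r)$ with $T(r)\ge2A$ for $r\ge2A$. This is possible because both solutions decrease to $0$ there. For $r\ge2A$, with $p_i=-U_i'/U_i$,
\[
T'=\frac{p_2(r)}{p_1(T)},\qquad
\frac t2|T-r|\le\Big|\int_r^Tp_1\Big|=|z(r)-z(2A)|\le\eta\log\frac tA .
\]
So $|T-r|\le2\eta/(eA)\le\eta/13$. Using $p_2-p_1=-z'$, $p_i\ge9$ and $|p_1'|\le3p_1$, we find
\[
|\log T'|+\Big|\log\frac Tr\Big|\le\frac\eta{90}+\frac{3\eta}{13}+\frac\eta{260}\le\frac\eta4 .
\]
Also $Z-\Lambda\eta\le\log\big(U_2/(U_1\circ T)\big)\le Z$ on $[0,\infty)$. For $r\ge2A$ the function $U_2\tilde\psi$ is a constant multiple of $(U_1\psi)\circ T$, so $U_2\tilde\psi\in\h$.

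The substitution $r\mapsto T(r)$ multiplies the radial, angular and quartic terms of (\ref{rep}) by $rT'/T$, $T/(rT')$ and $r/(TT')$ respectively. Hence
\[
\mathcal D_{U_2}(\tilde\psi)\le e^{2Z+\eta/4}\inte U_1^2|\nabla\psi|^2dx-\frac{e^{4Z-4\Lambda\eta-\eta/4}}2\inte U_1^4(\psi^2-1)^2dx .
\]
By (\ref{eta}) the second exponent exceeds the first. We take $M=e^{2Z+\eta/4}$. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{T3}.} For each $s\in(0,m]$ there is a small solution with $\max U^2=s$. Indeed, for radial continuous $\rho$ with $0\le\rho\le s$, let $\varphi_\rho$ be the ground state of $-\Delta+V-\rho$. The map $\rho\mapsto s\varphi_\rho^2/\|\varphi_\rho\|_\infty^2$ is continuous and compact in the uniform norm, so Schauder's theorem applies. By Lemma \ref{trans} this solution is unique. By compactness its multiplier $\lambda(s)$ is then continuous in $s$, and $\lambda(s)\to-\mu_1$ as $s\to0$.

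Next, the multipliers of minimizers increase strictly with $a$. To see this, let $W/\sqrt a$ be a minimizer with multiplier $\lambda$. For all $c\in(0,a^*)$,
\[
ce(c)+\lambda c\le S_\lambda(\sqrt{c/a}\,W)\le S_\lambda(W)=ae(a)+\lambda a .
\]
So $-\lambda$ is a supergradient of $c\mapsto ce(c)$ at $a$. This function is strictly concave, because $e$ is concave and strictly decreasing.

Suppose now that $U_2/\sqrt{a_2}$ is a radial minimizer for some $a_2>0$, with multiplier $\lambda_2$. It is small by Lemma \ref{small}. Let $0<a<a_2$, and let $W/\sqrt a$ be any minimizer for $a$. Its multiplier $\lambda_1$ lies in $(-\mu_1,\lambda_2)$. By the first paragraph, there is a small solution $U_1$ with multiplier $\lambda_1$ and $\max U_1<\max U_2$. So $U_1<U_2$ on $[0,2A]$.

Assume $W\ne U_1$. These two solutions of the same equation are then not proportional. Put $\psi=cW/U_1$, with $c>0$ chosen so that $\|U_2\tilde\psi\|_2^2=a_2$. The minimality of $U_2$ gives $\mathcal D_{U_2}(\tilde\psi)\ge0$, so $\mathcal D_{U_1}(\psi)>0$ by Lemma \ref{trans}. Using the minimality of $W$, we arrive at the contradiction
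\[
S_{\lambda_1}(U_1)<S_{\lambda_1}(cW)\le S_{\lambda_1}(W)\le S_{\lambda_1}\Big(\frac{\sqrt a\,U_1}{\|U_1\|_2}\Big)\le S_{\lambda_1}(U_1).
\]
So $W=U_1$ is radial and small. It is unique, since distinct small solutions have different masses.

The theorem follows, with $a_c$ the supremum of all such $a_2$. It is positive by \cite[Theorem 1.1(ii)]{GZZ}, and at most $25/A$ by Lemma \ref{small}. \qed

\medskip
\noindent{\bf Proof of Corollary \ref{C4}.} The first assertion follows from Theorems \ref{T2} and \ref{T3}. Fix any $A>0$. By Theorem \ref{T1} it suffices to consider $a\in[0,a_1]$ for some $a_1<a^*$. The triples $(a,u,\lambda)$ given by minimizers then form a compact set.

The map (\ref{map}) is real analytic and Fredholm. Near each such triple its zeros therefore form an analytic subset of a finite-dimensional analytic manifold. Cover the compact set by finitely many compact semianalytic pieces of these zero sets. On each piece $a$, $E_a(u)$ and $\|u-\bar u\|_2^2$ are analytic, where $\bar u$ is the angular mean of $u$. Moreover $e(a)$ is the least value of $E_a(u)$ on the pieces at the given $a$.

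The two sets in the corollary are thus obtained from bounded semianalytic sets by projections and Boolean operations. By Gabrielov's theorem \cite{BM} they are bounded subanalytic subsets of $\R$, and hence finite unions of points and intervals. \qed

\section{Appendix: Proof of Lemma \ref{key}}

In this appendix $t=r^2$, $q=Q(0)^2$, and
\[
\beta(t)=-\frac{rQ(r)}{Q'(r)},\qquad\nu=\frac{d\beta}{dt}.
\]
The function $\beta$ is smooth and positive on $[0,\infty)$, and $\beta_0:=\beta(0)=2/(q-1)$.

\begin{lem}\label{conc}
The function $\nu$ is non-increasing.
\end{lem}

\noindent{\bf Proof.} Here primes denote $d/dt$. The equation for $Q$ reads
\[
2\beta^{-1}+2t(\beta^{-1})'=t\beta^{-2}-1+Q^2,\qquad(Q^2)'=-Q^2/\beta .
\]
Put $P=t/\beta$ and $\zeta=\beta Q^2$. Then $\beta P'=1-P\nu$ and $\beta\zeta'=\zeta(\nu-1)$. One differentiation gives
\begin{equation}\label{nu1}
2t\nu'=\zeta-1-4\nu+2P\nu(1+2\nu).
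\end{equation}
Differentiating again and using (\ref{nu1}), we obtain
\begin{equation}\label{nu2}
2t\nu''+(6-2P-6P\nu)\nu'=\frac{1+2\zeta}\beta(\nu-\gamma),\qquad\gamma:=\frac\zeta{1+2\zeta}\in(0,\tfrac12).
\end{equation}

Suppose $(t_1,t_2)$ is a maximal interval on which $\nu'>0$. By (\ref{nu2}), $\nu(t_1)\ge\gamma(t_1)>0$, also when $t_1=0$. If $t_2<\infty$, then (\ref{nu2}) gives $\nu(t_2)\le\gamma(t_2)<\frac12$. So $\zeta$ and $\gamma$ decrease on the interval, and $\nu(t_2)\le\gamma(t_1)\le\nu(t_1)$, a contradiction. If $t_2=\infty$, then $\beta\ge ct$ for large $t$. So $-rQ'(r)/Q(r)$ is bounded, which contradicts the exponential decay of $Q$. \qed

\begin{lem}\label{mom}
We have $\nu<\frac25$. The number $j_0=2m_1/m_{-1}$ satisfies $3j_0+\frac52\beta_0<4m_2$.
\end{lem}

\noindent{\bf Proof.} Now primes denote $d/dr$, and integrals are over $r\in(0,\infty)$. We use
\begin{equation}\label{ids}
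\big(Q'^2-Q^2+\tfrac12Q^4\big)'=-\frac{2Q'^2}r,\qquad
\frac{d^2(Q^2)}{dt^2}=(1+\nu)\frac{Q'^2}{r^2}.
\end{equation}
These give $\int Q'^2/r=q(q-2)/4$ and $\int(1+\nu)Q'^2/r=q(q-1)/4$. In particular $q>2$. By Lemma \ref{conc} and (\ref{nu1}),
\[
\frac1{q-2}\le\nu(0)=\frac{q+1}{4(q-1)}.
\]
So $q^2-5q+2\ge0$, and $q>\frac92$. Hence $\beta_0<\frac47$ and $\nu\le\nu(0)=(1+\beta_0)/4<\frac25$.

Let $I_d=\int r^{d-1}Q^2$, $J_d=\int r^{d+1}Q'^2$ and $N_d=\int r^{d+1}Q^4$. Then $j_0=2I_3/I_1$ and $m_2=I_4/I_2$. Multiply the first identity in (\ref{ids}) by $r^{d+2}$, and the equation for $Q$ by $r^{d+1}Q$. For $d=1,2$ integration gives
\begin{equation}\label{poh}
dJ_d=(d+2)\big(I_{d+2}-\tfrac12N_d\big),\qquad J_d+I_{d+2}-N_d=\tfrac12d^2I_d .
\end{equation}
Thus $J_1=\frac3{10}(j_0+1)I_1$ and $J_2=\frac12(m_2+2)I_2$. The second identity in (\ref{ids}) gives $\int(1+\nu)r^{d+1}Q'^2=\frac14d(d+2)I_d$. Since $\nu$ is non-increasing, the mean of $1+\nu$ for the weight $r^2Q'^2$ is at least its mean for $r^3Q'^2$. This says
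\begin{equation}\label{j0}
\frac5{2(j_0+1)}\ge\frac4{m_2+2},\qquad\text{that is,}\qquad j_0\le\frac58m_2+\frac14 .
\end{equation}

A positive concave function on $[0,\infty)$ is non-decreasing, so $\beta\ge\beta_0$. Therefore
\[
N_2\ge-\beta_0\int r^2Q^3Q'=\frac{\beta_0}2\int rQ^4=\beta_0I_2 .
\]
By (\ref{poh}), $3I_4=2I_2+2N_2$, so $m_2\ge\frac23(1+\beta_0)$. Together with (\ref{j0}), this gives
\[
4m_2-3j_0-\frac52\beta_0\ge\frac{17}8m_2-\frac34-\frac52\beta_0\ge\frac23-\frac{13}{12}\beta_0>\frac1{21}.
\]
The lemma is proved. \qed

\medskip
\noindent{\bf Proof of Lemma \ref{key}.} Let $\rho=Q^2/a^*$ and $\chi=\rho/\beta$, so that $\nabla\rho=-2x\chi$. Let $n(x_1)=\int_\R\rho\,dx_2$. From $|x|=\frac14\int_0^{2\pi}|x_1\cos\theta+x_2\sin\theta|\,d\theta$ we obtain
\begin{equation}\label{abel}
g''(s)=2\int_0^1\frac{\alpha^2n(s\alpha)}{\sqrt{1-\alpha^2}}\,d\alpha,\qquad
f=2\int_0^1\sqrt{1-\alpha^2}\,n(s\alpha)\,d\alpha .
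\end{equation}
In particular $f>0$, and $\dot f<0$ on $[0,\infty)$, because $n'(x_1)=-2x_1\int_\R\chi\,dx_2$.

Put $\Phi(r)=\frac52\beta(r^2)-r^2$. This function is decreasing by Lemma \ref{mom}. Since $\int_\R x_2^2\chi\,dx_2=n/2$, we have $\int_\R\Phi\chi\,dx_2=2n+\frac12x_1n'$. Using $dh/ds=-sg''$, (\ref{abel}) and one integration by parts in $\alpha$, we find
\begin{equation}\label{avg}
-\frac{df}{ds}=\inte\Gamma_s\chi\,dx,\qquad-\frac{dh}{ds}=\inte\Gamma_s\Phi\chi\,dx,\qquad
\Gamma_s:=\frac{2x_1^2}{s^3}(s^2-x_1^2)_+^{1/2}.
\end{equation}
So $k$ is a mean of $\Phi$, and $k\le\Phi(0)=\frac52\beta_0$. This holds at $s=0$ by continuity.

Now integrate (\ref{avg}) from $s$ to $\infty$, and note that
\[
\int_s^\infty\Gamma_{s'}\,ds'=2|x_1|\int_{s/|x_1|}^\infty\alpha^{-3}(\alpha^2-1)_+^{1/2}d\alpha .
\]
After the angular integration, $j=h/f$ is the mean of $\Phi$ for a weight $\Psi_s(r)r^2\chi(r)\,dr$. Here $\Psi_s$ is non-decreasing in $r$, and $\Psi_0$ is constant. Since $\Phi$ decreases, Chebyshev's integral inequality gives $j\le j(0)=j_0$. By Lemma \ref{mom}, $3j+k\le3j_0+\frac52\beta_0<4m_2$. \qed

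\begin{thebibliography}{99}
\small
\bibitem{Bai} M. Bai, Strict mass monotonicity for the two-dimensional Gross-Pitaevskii equation with harmonic and quartic traps, arXiv:2612.26125.
\bibitem{BM} E. Bierstone and P. Milman, Semianalytic and subanalytic sets, Publ. Math. IH\'ES 67 (1988), 5--42.
\bibitem{Cl} Classification of positive solutions of the planar cubic Schr\"odinger equation decaying in one direction, preprint, arXiv:2612.16302.
\bibitem{CGL} M. Correggi, Y. Guo and Y. Luo, From giant vortex states to bright solitons in rapidly rotating Bose-Einstein condensates with attractive interactions, arXiv:2611.27928.
\bibitem{DELT} J. Dolbeault, M. J. Esteban, M. Loss and G. Tarantello, On the symmetry of extremals for the Caffarelli-Kohn-Nirenberg inequalities, Adv. Nonlinear Stud. 9 (2009), 713--726.
\bibitem{DST} S. Dovetta, E. Serra and P. Tilli, Action versus energy ground states in nonlinear Schr\"odinger equations, Math. Ann. 385 (2023), 1545--1576.
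\bibitem{GLW} Y. Guo, C. Lin and J. Wei, Local uniqueness and refined spike profiles of ground states for two-dimensional attractive Bose-Einstein condensates, SIAM J. Math. Anal. 49 (2017), 3671--3715.
\bibitem{GS} Y. Guo and R. Seiringer, On the mass concentration for Bose-Einstein condensates with attractive interactions, Lett. Math. Phys. 104 (2014), 141--156.
\bibitem{GWZZ} Y. Guo, Z.-Q. Wang, X. Zeng and H.-S. Zhou, Properties of ground states of attractive Gross-Pitaevskii equations with multi-well potentials, Nonlinearity 31 (2018), 957--979.
\bibitem{GZZ} Y. Guo, X. Zeng and H.-S. Zhou, Energy estimates and symmetry breaking in attractive Bose-Einstein condensates with ring-shaped potentials, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 33 (2016), 809--828.
\bibitem{HJ} Y. Hong and S. Jin, On the nonlinear Schr\"odinger equation with a toroidal trap in the strong confinement regime, arXiv:2204.12328.
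\bibitem{K} M. K. Kwong, Uniqueness of positive solutions of $\Delta u-u+u^p=0$ in $\R^n$, Arch. Rational Mech. Anal. 105 (1989), 243--266.
\bibitem{L} P.-L. Lions, The concentration-compactness principle in the calculus of variations. The locally compact case, I and II, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 1 (1984), 109--145, 223--283.
\bibitem{PYZ} Peng, Yang and Zeng, Uniqueness of ground states for the Gross-Pitaevskii energy functional under ring-shaped potentials (in Chinese), 2024; as cited in \cite{YTZ}.
\bibitem{W} M. I. Weinstein, Nonlinear Schr\"odinger equations and sharp interpolation estimates, Comm. Math. Phys. 87 (1983), 567--576.
\bibitem{W2} M. I. Weinstein, Modulational stability of ground states of nonlinear Schr\"odinger equations, SIAM J. Math. Anal. 16 (1985), 472--491.
\bibitem{YTZ} S. Yu, C.-L. Tang and Z. Zhang, On the location of mass concentration for attractive Bose-Einstein condensates with a ring-shaped potential in bounded domains, arXiv:2610.21994.
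\bibitem{ZZ} X. Zeng and H.-S. Zhou, Uniqueness of single peak solutions for coupled nonlinear Gross-Pitaevskii equations with potentials, arXiv:2204.11711.
\end{thebibliography}

\end{document}
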